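\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathfrak h}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Diff}{\mathrm{Diff}_+(S^1)}

\title{Bicycle tracks on curved surfaces -- \\ rigidity and flexibility of the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menzin's conjecture says that a simple closed front track enclosing enough area forces a closed rear track. We show that on Riemannian surfaces statements of this kind are special to constant curvature. If the curvature of a disc is not constant and the bicycle is short, then simple closed curves in the disc, enclosing any prescribed area, realize with arbitrary accuracy every monodromy allowed by an elementary monotonicity law. The same holds, without the bicycle being short, in a plane with a dent and in every smooth non-Euclidean normed plane. These results follow from a dichotomy for circle bundle connections of positive curvature. The main tool is phase locking of circle maps.
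\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The bicycle on a surface and its monodromy.}
Let $M$ be a complete oriented Riemannian surface with Gaussian curvature $K$. A \emph{bicycle} of length $\ell$ is a geodesic segment of that length which moves so that the velocity of its rear end is tangent to it. Its position is given by the front end and by the unit vector $e$ there that points along the frame. We call $\ell$ \emph{admissible} if no geodesic segment of length at most $\ell$ has conjugate endpoints. (If the front stays in a compact region, only segments issuing from that region matter, and all small $\ell$ are admissible.) The front track and the initial position then determine the motion. In the Euclidean plane, with front track $(X,Y)$ and $e=e^{i\theta}$, the equation of motion is
\[
\ell\,\theta'=X'\sin\theta-Y'\cos\theta .
\]

By a \emph{disc} we mean a compact region $\Om$ bounded by a piecewise smooth simple closed curve without cusps, homeomorphic to a round disc, with a base point $o\in\partial\Om$. Its area is $|\Om|$. Riding counterclockwise around $\partial\Om$ gives a diffeomorphism of the circle of directions at $o$. Following the angle $\theta$ continuously, relative to a frame field on $\Om$, we lift it to the \emph{monodromy}
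\[
f_\Om\in\cG:=\{\text{increasing homeomorphisms }f\text{ of }\R\text{ with }f(\theta+2\pi)=f(\theta)+2\pi\}.
\]
Its \emph{rotation number} is $\rho(\Om)=\lim (f_\Om^n(\theta)-\theta)/2\pi n$. Closed rear tracks correspond to fixed points on the circle, and they exist exactly when $\rho(\Om)$ is an integer.

In 1906 Menzin \cite{M} conjectured, in effect, that a plane disc of area greater than $\pi\ell^2$ always has a closed rear track. Foote \cite{F} discovered that the planar monodromy is a M\"obius transformation, and Levi and Tabachnikov \cite{LT} proved the conjecture for convex curves; see also \cite{FLT,BLPT}. Howe, Pancia and Zakharevich \cite{HPZ} stated the model on Riemannian manifolds. They extended both results to the sphere and, for horocyclically convex curves, to the hyperbolic plane. Bor, Hern\'andez-Lamoneda and Tabachnikov \cite{BHT} gave further necessary and sufficient conditions for the planar monodromy to be hyperbolic. Their conjecture on a single transition from hyperbolic to elliptic monodromy is settled, for star-shaped curves, in \cite{LWZZ}. For variable curvature there are the comparison estimates for tractrices of Madsen and Markvorsen \cite{MM}, but we know of no result relating monodromy to area.

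Such a relation is natural to expect. The no-skid condition is a contact structure transverse to the fibers of the projection to the front wheel, a point of view taken in \cite[\S6]{BHT}. This is true on every surface, and it implies a monotonicity law: for discs with a common base point,
\begin{equation}\label{eq:mono}
\Om\subset D\quad\Longrightarrow\quad \id<f_\Om\le f_D .
\end{equation}
Thus every piece of enclosed area turns the frame in the same direction. Must enough area produce a full turn? We show that, unless the curvature is constant, \eqref{eq:mono} is essentially the only restriction on the monodromy, and the area plays no role at all.

\paragraph{Statement of results.}

\begin{definition}\label{def:flex}
A disc $D$ with smooth boundary is \emph{flexible} if the following holds. For every $\varphi\in\cG$ with $\id\le\varphi\le f_D$, every $a\in(0,|D|)$ and every $\eps>0$, there is a disc $\Om\subset D$ with smooth boundary and the same base point such that
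\[
|\Om|=a,\qquad \max|f_\Om-\varphi|<\eps .
\]
\end{definition}

\begin{theorem}\label{thm:main}
A smoothly bounded disc on which the Gaussian curvature is not constant is flexible for all sufficiently small $\ell$. If the metric is real analytic, the disc is flexible for all admissible $\ell$ outside a discrete set.
\end{theorem}

In particular, the division of monodromies into elliptic, parabolic and hyperbolic ones has no analog.

\begin{cor}\label{cor:tracks}
Let $D$ be such a disc and let $\ell$ be sufficiently small. For every $a\in(0,|D|)$ and every $N$, there is a smooth simple closed front track in $D$ enclosing area $a$ with no closed rear track, and another one enclosing area $a$ with at least $N$ closed rear tracks.
\end{cor}

Define the \emph{Menzin threshold} of $M$ by
\[
\cA(\ell)=\sup\{|\Om| : \Om\subset M\text{ is a disc with }\rho(\Om)<1\}.
\]
The discs counted here have no closed rear track. For constant $K$, let $\sn_K$ solve $j''+Kj=0$, $j(0)=0$, $j'(0)=1$.

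\begin{theorem}\label{thm:threshold}
Let $M$ be connected, with curvature bounded above.
\begin{enumerate}
\item[\rm(a)] If $K$ is constant, then $\cA(\ell)\le 2\pi\sn_K^2\ell$ for all admissible $\ell$.
\item[\rm(b)] If $K$ is not constant, then for all sufficiently small $\ell$ the threshold $\cA(\ell)$ equals the area of $M$, finite or infinite.
\end{enumerate}
\end{theorem}

Part (a) is the easy half, and we do not pursue its best constant; Menzin's value $\pi\ell^2$ for the Euclidean plane is not addressed here. We do show that an arbitrarily small dent anywhere in the plane makes the threshold infinite (Proposition \ref{prop:dent}).

Both theorems come from a statement that does not mention bicycles. Consider a smooth connection on a bundle of oriented circles over a disc $D$, with structure group $\Diff$. Fix an area form $dA$. The curvature at $z\in D$ is a vector field $F_z$ on the fiber, and the connection is \emph{positive} if every $F_z$ points everywhere in the positive direction. The monodromies $f_\Om$ are defined as before. The \emph{holonomy algebra} $\h$ is the closed span, in the $C^\infty$ topology, of the fields $F_z$ transported to the fiber at $o$ along all paths in $D$. A positive vector field $\xi=\xi(\theta)\partial_\theta$ has a harmonic mean
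\[
\nu(\xi)=2\pi\Big/\int_0^{2\pi}\frac{d\theta}{\xi(\theta)},
\]
which is invariant under $\Diff$.

\begin{theorem}\label{thm:dich}
For a positive connection over a smoothly bounded disc $D$, one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\dim\h\le3$, and there is an integer $d\ge1$ such that every disc $\Om\subset D$ satisfies
\[
\rho(\Om)\ge\min\Big\{\frac1d,\ \frac1{2\pi}\int_\Om\nu(F)\,dA\Big\}.
\]
\item[\rm(b)] $\h$ consists of all smooth vector fields invariant under a finite cyclic subgroup of $\Diff$. The conclusion of Definition \ref{def:flex} holds for every $\varphi$ that commutes with this subgroup, in particular for $\varphi=\id$.
\end{enumerate}
\end{theorem}

We call a disc \emph{full} if its holonomy algebra consists of all smooth vector fields. By part (b), smoothly bounded full discs are flexible.

\paragraph{Sketch of the proofs.}
There are two ways to change the monodromy at a negligible cost in area. One is to drill a tiny hole at the end of a long thin slit. The other is to connect a small disc to the base point by a corridor that spirals $n$ times along the boundary of a larger disc. This conjugates the monodromy of the first by the $n$-th power of that of the second.

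Take a thin sector of $D$ with rotation number $1/q$. In the M\"obius case the $q$-th power of its monodromy is a full turn, and long spirals achieve nothing new. In a full disc a tiny hole makes the monodromy phase locked, with all periodic points clustered around one orbit. A long spiral then magnifies the effect of a second tiny hole until it pushes the frame back by a whole step of this orbit. We arrange that this cancels the turning produced by the sector at one chosen position of the frame, and has almost no effect at distant positions. Doing so in each of many sectors erects a wall which the frame cannot pass. Finitely many walls give any monotone map. It then remains to recognize full discs, which for the bicycle is a computation with Jacobi fields.

Several ingredients have precedents. The monotonicity \eqref{eq:mono} is a familiar property of contact structures transverse to fibers \cite{ET,G}. Abbondandolo, Benedetti and Polterovich \cite{ABP} study $\nu$ as a Lorentz--Finsler norm. They show that positive paths with given endpoints can be arbitrarily long in $\Diff$, in contrast with the elliptic region of $\mathrm{SL}_2(\R)$. Theorem \ref{thm:dich}(a) is essentially the latter, anti-de Sitter, estimate. Their long paths are chosen freely, whereas ours must be swept out by embedded discs in a given connection, and this is the difficulty in part (b). Staircase maps like ours are the extremal maps in the work of Calegari and Walker \cite{CW} on rotation numbers of products. Fourier modes were used to prove density of holonomy groups in Finsler geometry by Muzsnay and Nagy \cite{MN}.

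\paragraph{Contents of this article.}
Section \ref{sec:examples} applies Theorem \ref{thm:dich} to normed planes and to a dented plane. Section \ref{sec:prelim} collects the facts we need about connections. The two parts of Theorem \ref{thm:dich} are proved in Sections \ref{sec:rigid} and \ref{sec:flex}. Section \ref{sec:surf} deduces Theorems \ref{thm:main} and \ref{thm:threshold} and ends with two conjectures.

\section{Two examples}\label{sec:examples}

A positive vector field $\xi$ has an \emph{angle coordinate} $\vt\in\R/2\pi\Z$, unique up to a shift, in which $\xi=\nu(\xi)\partial_\vt$. The \emph{frequencies} of $\h$ are the integers $n$ such that some element of $\h$ has a nonzero $n$-th Fourier coefficient in the angle coordinate of $F_o$. By Lemma \ref{lem:freq} below, they form one of the sets $\{0\}$, $\{0,\pm d\}$, $d\Z$, and the disc is full exactly when this set is $\Z$.

\subsection{Normed planes}

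Let the unit circle of a norm on $\R^2$ be $r(\theta)e^{i\theta}$, with $r$ smooth. The rear wheel of a bicycle is displaced from the front wheel by $\ell r(\theta)e^{i\theta}$, and the no-skid condition reads
\[
\theta'=A_1X'+A_2Y',\qquad A_1=\frac{\sin\theta}{\ell r},\quad A_2=-\frac{\cos\theta}{\ell r}.
\]

\begin{prop}\label{prop:norm}
If the unit circle is not an ellipse, then every disc is full, for every $\ell$. In particular there are simple closed front tracks enclosing arbitrarily large area with no closed rear track.
\end{prop}

\begin{proof}
The curvature is $F=[A_1\partial_\theta,A_2\partial_\theta]=(\ell r)^{-2}\partial_\theta$, which is positive. Its angle coordinate satisfies $d\vt=\mathrm{const}\cdot r^2d\theta$. In this coordinate the fields $A_i\partial_\theta$ are constant multiples of $r\sin\theta\,\partial_\vt$ and $r\cos\theta\,\partial_\vt$. The covariant derivatives $[A_i\partial_\theta,F]$ lie in $\h$. Hence every nonzero frequency of the parametrization $\vt\mapsto re^{i\theta}$ of the unit circle is a frequency of $\h$. The parametrization is injective, so these frequencies have no common divisor. They are not all $\pm1$, since the curve is not an ellipse. So the set of frequencies of $\h$ is $\Z$.
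\end{proof}

\subsection{A dented plane}

\begin{prop}\label{prop:dent}
Take a complete metric on $\R^2$ which is not flat, and an admissible $\ell$. Suppose that the metric is flat on some geodesic ball of radius greater than $\ell$. Then every sufficiently large disc is full. In particular, if the metric is Euclidean outside a compact set, then $\cA(\ell)=\infty$.
\end{prop}

\begin{proof}
Let $x_0$ be the center of the flat ball. Let $B\subset T_{x_0}M$ be the largest open ball about $0$ on which $K\circ\exp_{x_0}$ vanishes. Its radius $R$ is finite and exceeds $\ell$. Pull the bicycle connection back to $B$ by the local isometry $\exp_{x_0}$. Write $T_c$ for its transport along a path $c$, and $T_c^E$ for that of the Euclidean bicycle. The two connections agree at $(x,\theta)$ whenever $x+\ell e^{i\theta}\in B$. In particular they agree over a neighborhood of $0$, so $1$ is a frequency of every disc around $x_0$.

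Suppose that no disc around $x_0$ is full. Then $\h$ is always the standard algebra $\langle1,\cos\theta,\sin\theta\rangle\,\partial_\theta$, and $T_c$ is a M\"obius map for every loop $c$ at $0$, by \eqref{eq:var} below. For a path $c$ from $0$ to $x$ put $\psi_c=T^E_c\circ T_c^{-1}$. For two such paths, $\psi_c\circ\psi_{c'}^{-1}$ is a M\"obius map.

Fix $x_*=te^{i\theta_*}$ with $0<t<R$. For $(x,\theta)$ near $(x_*,\theta_*)$, let $c$ go straight from $0$ to the nearby point $x-te^{i\theta}$, and then straight to $x$. Over the first piece the connections agree. Over the second, a bicycle lying along the line stays on it in both geometries, so $\psi_c(\theta)=\theta$. Moreover, bicycles that are close to trailing behind the front wheel stay inside $B$. So $\psi_c$ is the identity on a fixed arc around $\theta_*+\pi$. A M\"obius map that is the identity on an arc is the identity. Hence $\psi_c=\psi_x$ depends only on $x$, and it is the identity near $\theta_*$ as well as near $\theta_*+\pi$.

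Now let $c$ be a short path from $x$ to $x'$ near $x_*$. The map $\psi_{x'}\circ T_c\circ\psi_x^{-1}$ is M\"obius and agrees with $T^E_c$ near $\theta_*+\pi$, so it equals $T_c^E$. Thus $T_c=T_c^E$ near $\theta_*$, and the two connections agree near $(x_*,\theta_*)$. In the notation of Lemma \ref{lem:bike}, this gives $\kappa=1/\ell$ and $j_1(\ell)=\ell$ there, hence $j_0(\ell)=1$.

This says that the Jacobi field along the ray $\theta_*$ which is identically $1$ on $[0,R]$ also equals $1$ at $t+\ell$. As $t\in(0,R)$ is arbitrary, $K$ vanishes on this ray up to distance $R+\ell$. As $\theta_*$ is arbitrary, this contradicts the choice of $B$. So some disc is full, and then so is every larger one.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Transport and monotonicity}

Fix a positive connection over $D$ and trivialize the bundle. We identify vector fields on the circle with $2\pi$-periodic functions. In local coordinates with $dA=dx\wedge dy$, transport is given by $\theta'=A_1x'+A_2y'$, where the $A_i$ are smooth functions of $(x,y,\theta)$, and
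\[
F=\partial_xA_2-\partial_yA_1+A_1\partial_\theta A_2-A_2\partial_\theta A_1 .
\]
Paths are piecewise smooth, and $T_c\in\cG$ is the transport along $c$. The \emph{curvature vector} of a path $c$ from $o$ to $z$ is the positive field $(T_c^{-1})_*F_z$. We use three standard facts.

\begin{enumerate}
\item[(i)] The diffeomorphism $T_c$ depends continuously on $c$, in the $C^\infty$ topology, when paths are given the $W^{1,1}$ topology. A path followed by its reverse has trivial transport. So rounding corners, or adding a sufficiently thin finger or slit along a fixed arc, changes the monodromy and the area of a disc as little as we wish.
\item[(ii)] For a family of loops $c_s(t)$ at $o$,
\begin{equation}\label{eq:var}
\partial_sT_{c_s}=Z_s\circ T_{c_s},\qquad Z_s=\int\xi_{s,t}\ dA(\partial_sc,\partial_tc)\,dt,
\end{equation}
where $\xi_{s,t}$ is the curvature vector of the path that runs backwards along $c_s$ from $o$ to $c_s(t)$.
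\item[(iii)] A small round disc of area $\sigma$, based at $z$, has monodromy $\id+\sigma F_z+o(\sigma)$, in every $C^k$ norm.
\end{enumerate}

A \emph{subdisc} of $\Om$ is a disc contained in $\Om$ with the same base point. It is \emph{inner} if it meets $\partial\Om$ only at $o$. By (i), every subdisc can be approximated by inner ones. An inner subdisc can be joined to $\Om$ by an increasing family of discs, along which $Z_s\ge0$. This proves \eqref{eq:mono}. Since $Z_s>0$ whenever area is actually swept, the inequality is strict for a proper subdisc.

\subsection{The holonomy algebra}

\begin{lemma}\label{lem:freq}
Let $\xi_0$ be a curvature vector, with angle coordinate $\vt$. Then $\h$ is the closed span of the fields $\cos n\vt\,\partial_\vt$ and $\sin n\vt\,\partial_\vt$ with $n\in\Sigma$, where $\Sigma$ is $\{0\}$, $\{0,\pm d\}$ or $d\Z$ for some $d\ge1$. If $\Sigma=\Z$, the holonomy group is dense in $\Diff$.
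\end{lemma}

\begin{proof}
Let $G$ be the closure of the holonomy group at $o$ in the $C^\infty$ topology. The holonomy group permutes the curvature vectors, so $\h$ is $G$-invariant. Follow a path, go $n$ times around a round disc of area $|t|/n$ at its end, in either direction, and return. Letting $n\to\infty$ and using (iii), we see that $G$ contains the flow of every curvature vector. Differentiating the action of these flows on $\h$ shows that $\h$ is a Lie algebra.

Being closed and invariant under the flow of $\xi_0$, the complexification of $\h$ is spanned by the modes $e_n=e^{in\vt}\partial_\vt$ that it contains. The set $\Sigma$ of these $n$ is symmetric and contains $0$. Since $[e_m,e_n]=i(n-m)e_{m+n}$, it contains the sum of any two distinct elements. Let $d$ be its least positive element, if there is one. Repeatedly subtracting $d$ shows that $\Sigma\subset d\Z$, and that $2d\in\Sigma$ unless $\Sigma=\{0,\pm d\}$. If $2d\in\Sigma$, repeatedly adding $d$ gives $\Sigma=d\Z$.

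By the Trotter product formula and the closedness of $G$, it contains the flow of every element of $\h$. If $\Sigma=\Z$, it contains all flows. Every isotopy is a limit of products of flows, so $G=\Diff$.
\end{proof}

Frequencies $1$ and $2$ force $\Sigma=\Z$, so we obtain a finite test:
\begin{equation}\label{eq:test}
\parbox{.85\textwidth}{a disc is full if and only if it has curvature vectors $\xi_0,\xi_1,\xi_2$ such that, in the angle coordinate of $\xi_0$, the $n$-th Fourier coefficient of $\xi_n$ is nonzero for $n=1,2$.}
\end{equation}
This condition on $(\xi_0,\xi_1,\xi_2)$ is open. Hence a sufficiently good inner approximation of a full disc is full. So is any disc that contains a full disc.

\subsection{Simple arcs and fans}

\begin{lemma}\label{lem:arc}
Let $c$ be a path in a disc $\Om$ starting at $o$, with finitely many marked times. There is a smooth simple arc from $o$ into the interior of $\Om$, with corresponding marked times, whose curvature vectors at these times are as close as we wish to those of $c$.
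\end{lemma}

\begin{proof}
Perturb $c$ so that it lies in the interior except at $o$ and has finitely many transverse double points, distinct from the marked points and the endpoint. Let $t_*$ be the last time at which $c$ passes through a double point. The final arc $c([t_*,1])$ meets the rest of the path only at $c(t_*)$. Replace a short piece of the other branch through $c(t_*)$ by a thin finger that runs along one side of the final arc, around its endpoint, and back along the other side. This removes one double point and creates none. By (i), it changes the transports to the marked points as little as we wish. Repeat until no double point is left.
\end{proof}

A \emph{fan} is a disc $Q$ with a diffeomorphism from a Euclidean triangle that sends a vertex to $o$. The segments from this vertex give \emph{rays}, labeled counterclockwise by $s\in[0,1]$. Let $Q[s,t]$ be the \emph{sector} between two rays, $t-s$ its \emph{width}, and $f_{s,t}$ its monodromy. Then $f_{t,u}\circ f_{s,t}=f_{s,u}$. By \eqref{eq:var},
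\begin{equation}\label{eq:flow}
\partial_tf_{s,t}=Z_t\circ f_{s,t},
\end{equation}
where $Z_t$ is smooth in $(t,\theta)$ and positive. It is the integral of the curvature vectors along the ray $t$, against the area density of the fan.

\begin{lemma}\label{lem:fan}
A full disc $\Om$ has a subdisc $Q$ which is a fan all of whose sectors are full, with $|Q|$ and $f_Q$ as close as we wish to $|\Om|$ and $f_\Om$.
\end{lemma}

\begin{proof}
Take three paths as in \eqref{eq:test}, and concatenate them, returning along each to $o$ before starting the next. Lemma \ref{lem:arc} gives a simple arc which carries three curvature vectors satisfying \eqref{eq:test}. Thicken it to a fan $Q_0$ so thin that each of its rays does too. Cut thin slits in $\Om$ just outside the two long sides of $Q_0$. What remains is $Q_0$ with a disc attached along its far side. Round this off to a curvilinear triangle $Q$, and extend the parametrization of $Q_0$ to $Q$. Each ray of $Q$ begins with a ray of $Q_0$, so each sector is full. The last assertion follows from (i).
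\end{proof}

\subsection{The bicycle connection}

For a unit vector $e$ on $M$, let $j_0,j_1$ solve $j''+Kj=0$ along the geodesic issuing from $e$, with $(j_0,j_0')=(1,0)$ and $(j_1,j_1')=(0,1)$ at the initial point. Admissibility gives $j_1(\ell)>0$. Let $e^\perp$ be $e$ rotated by $+\pi/2$.

\begin{lemma}\label{lem:bike}
When the front wheel moves with velocity $v$, the angular velocity of $e$ relative to a parallel vector field is $-\kappa\langle v,e^\perp\rangle$, where $\kappa=j_0(\ell)/j_1(\ell)$. This is a positive connection on the unit tangent bundle, with curvature
\[
F=j_1(\ell)^{-2}\,\partial_\theta .
\]
\end{lemma}

\begin{proof}
The normal velocity of the points of the frame is the Jacobi field $\langle v,e^\perp\rangle j_0+\omega j_1$, where $\omega$ is the angular velocity. The no-skid condition says that it vanishes at $\ell$. This gives the first statement.

Let $X,Y$ be the Levi-Civita horizontal lifts of $e,e^\perp$, and let $V=\partial_\theta$, so that $[X,Y]=KV$ and $[X,V]=-Y$. The bicycle distribution is spanned by $X$ and $Y-\kappa V$, and
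\[
[X,Y-\kappa V]=\kappa\,(Y-\kappa V)+(K+\kappa^2-X\kappa)\,V .
\]
Along a geodesic, $\kappa=w(t,t+\ell)$, where $w(t,u)=-j'(t)/j(t)$ for the Jacobi field $j$ vanishing at $u$. We have $\partial_tw=K+w^2$ and, at $u=t+\ell$, $\partial_uw=(j_0/j_1)'(\ell)=-j_1(\ell)^{-2}$. Hence $K+\kappa^2-X\kappa=j_1(\ell)^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:dich}(a)}\label{sec:rigid}

By Lemma \ref{lem:freq}, either $\Sigma\subset\{0,\pm d\}$ or $\Sigma=d\Z$. In this section we assume the former. By \eqref{eq:var}, all monodromies then act by M\"obius transformations on the circle $\R/\frac{2\pi}d\Z$, in the coordinate $\vt$.

Let $\rho(\Om)<1/d$. By approximation from inside we may assume that $\Om$ is a fan. For $t\in(0,1]$ the rotation number $\rho_t$ of $f_{0,t}$ lies in $(0,1/d)$, so the corresponding M\"obius map is elliptic. Therefore
\[
f_{0,t}\circ k_t(\vt)=k_t(\vt+2\pi\rho_t)
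\]
for diffeomorphisms $k_t$, with $k_t$ and $\rho_t$ smooth in $t$. Differentiate in $t$, use \eqref{eq:flow}, and put $\zeta_t=\partial_tk_t/\partial_\vt k_t$. The result is
\[
\big((k_t^{-1})_*Z_t\big)(\vt+2\pi\rho_t)=2\pi\rho_t'+\zeta_t(\vt+2\pi\rho_t)-\zeta_t(\vt).
\]
So $2\pi\rho_t'$ is the arithmetic mean of $(k_t^{-1})_*Z_t$. This is at least its harmonic mean, which is $\nu(Z_t)$. The harmonic mean is concave and homogeneous, hence superadditive. Thus $\nu(Z_t)$ is at least the integral of $\nu(F)$ along the ray $t$ against the area density. Integrating in $t$ gives $2\pi\rho(\Om)\ge\int_\Om\nu(F)\,dA$. \qed

\section{Proof of Theorem \ref{thm:dich}(b)}\label{sec:flex}

Now let $\Sigma=d\Z$. The rotation by $2\pi/d$ in the coordinate $\vt$ preserves every element of $\h$. By \eqref{eq:var} it commutes with all holonomies. So it extends by parallel transport to an automorphism of the bundle and its connection. The quotient bundle has a positive connection for which $D$ is full, and a map $\varphi$ commuting with the rotation descends to it. It is therefore enough to prove that a full disc is flexible.

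The main step is the following proposition. It says that the position $\theta_1$ can be stopped at any intermediate point $y$, affecting other positions only as much as monotonicity requires.

\begin{prop}[Wall]\label{prop:wall}
Let $\Om$ be full, let $\theta_1\le y\le f_\Om(\theta_1)$, and let $\eps\in(0,1)$. There is a full subdisc $\Om'$ with $|\Om'|>|\Om|-\eps$ such that
\[
f_{\Om'}(\theta_1)<y+\eps,\qquad f_{\Om'}>\min\{f_\Om,\ y+2\pi\}-\eps\ \text{ on }[\theta_1+\eps,\theta_1+2\pi].
\]
\end{prop}

Its proof occupies Sections \ref{sec:ops}--\ref{sec:wall}. We first deduce the theorem from it.

\medskip\noindent\textbf{Step 1.} \emph{Every $\varphi$ with $\id\le\varphi\le f_D$ is approximated by full subdiscs of almost all the area.}

Let $\omega$ be the modulus of continuity of $\varphi$. Fix $N$ and $\delta>0$, and put $\theta_j=2\pi j/N$ and $\delta'=\delta+\omega(\delta)$. We construct full discs $D=\Om_0\supset\Om_1\supset\dots\supset\Om_N$ with
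\[
|\Om_j|\ge|D|-j\delta,\qquad f_{\Om_j}\ge\varphi-j\delta',\qquad f_{\Om_j}(\theta_j)<\varphi(\theta_j)+\delta\quad(j\ge1).
\]
If $f_{\Om_{j-1}}(\theta_j)\le\varphi(\theta_j)$, take $\Om_j=\Om_{j-1}$. Otherwise apply Proposition \ref{prop:wall} at the point $\theta_j$, with $y=\varphi(\theta_j)$ and $\eps=\delta$. Only the lower bound on $f_{\Om_j}$ needs checking. On $[\theta_j+\delta,\theta_j+2\pi]$ it holds because $\varphi\le y+2\pi$ there. On $[\theta_j,\theta_j+\delta]$ we have
\[
f_{\Om_j}\ge f_{\Om_j}(\theta_j+2\pi)-2\pi>y-\delta\ge\varphi-\delta' .
\]
By \eqref{eq:mono}, $f_{\Om_N}(\theta_j)<\varphi(\theta_j)+\delta$ for all $j$. Hence
\[
\varphi-N\delta'\le f_{\Om_N}<\varphi+\delta+\omega(2\pi/N).
\]
Now take $N$ large and then $\delta$ small.

\medskip\noindent\textbf{Step 2.} \emph{The area can be prescribed.}

By Step 1 there is a full subdisc $\Om^+$ with $|\Om^+|>a$ and $|f_{\Om^+}-\varphi|<\eps/2$. Apply Step 1 to $\Om^+$ and the map $\id$. We get an inner subdisc $\Om^0$ of $\Om^+$ with $|\Om^+|-|\Om^0|<a$ and $|f_{\Om^0}-\id|<\eps/4$. The region between $\partial\Om^+$ and $\partial\Om^0$ is a disc with two corners glued at $o$. Cutting off one of them gives a subdisc $\Om^-\subset\Om^+$ with $|\Om^-|<a$, whose monodromy is as close as we wish to $f_{\Om^0}^{-1}\circ f_{\Om^+}$. So $|f_{\Om^-}-\varphi|<\eps$.

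Adding a tiny half-disc at $o$ and rounding corners, we may assume that $\Om^-\subset\Om^+$ have smooth boundaries. Join them by a continuous increasing family of smoothly bounded discs. One member has area exactly $a$. By \eqref{eq:mono}, its monodromy lies between $f_{\Om^-}$ and $f_{\Om^+}$, hence within $\eps$ of $\varphi$. \qed

\subsection{Three operations}\label{sec:ops}

Call a pair $(f,a)\in\cG\times\R$ \emph{realizable in} $\Om$ if it is a limit of pairs $(f_{\Om'},|\Om'|)$ for subdiscs $\Om'$ of $\Om$, the convergence of maps being uniform.

\begin{lemma}\label{lem:ops}
\leavevmode
\begin{enumerate}
\item[\rm(a)] \emph{Twisting.} If $(f,a)$ is realizable in $\Om$, then so is $(f_\Om^{-n}\circ f\circ f_\Om^n,\,a)$ for every $n\ge0$.
\item[\rm(b)] \emph{Gluing.} If $(f_1,a_1)$ and $(f_2,a_2)$ are realizable in adjacent sectors $Q[s,t]$ and $Q[t,u]$, then $(f_2\circ f_1,\,a_1+a_2)$ is realizable in $Q[s,u]$. If one of the two pairs is that of the whole sector, and this sector is full, then the approximating subdiscs can be chosen full.
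\item[\rm(c)] \emph{Puncturing.} Let $\Om$ be full. Every positive continuous vector field can be uniformly approximated by fields $\xi$ with the following property. For all small $\sigma>0$ there is a pair $(f_\Om\circ x_\sigma,\,|\Om|-O(\sigma))$ realizable in $\Om$, where $x_\sigma=\id-\sigma\xi+o(\sigma)$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat the pair of a subdisc. Shrink this subdisc slightly into the interior of $\Om$, with base point $o'$ near $o$. Take a collar of $\partial\Om$ which misses it. Join $o$ to $o'$ by a simple arc which spirals $n$ times counterclockwise in the collar and then goes straight to $o'$. Thicken the arc to a thin corridor. As the corridor and the collar become thin and $o'\to o$, the transport along the arc tends to $f_\Om^n$, by (i).

(b) Take inner subdiscs of the two sectors. They meet only at $o$. Fill the gap between them near $o$ with a tiny triangle. The boundary of the resulting disc is close to the concatenation of the two boundaries. For the last statement, use an inner approximation of the full sector which is still full.

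(c) Any two positive continuous fields are related, up to a constant factor, by a $C^1$ diffeomorphism, namely the change of angle coordinate. By Lemma \ref{lem:freq}, the holonomy group is dense. So the given field is approximated by a field $\xi=C\xi'$, where $C>0$ and $\xi'$ is a curvature vector. By Lemma \ref{lem:arc}, we may take $\xi'$ to be the curvature vector of a simple arc. Remove from $\Om$ a round disc of area $C\sigma$ at the end of the arc. Also remove a thin slit along the arc, opening onto $\partial\Om$ just after $o$. The new boundary runs along the slit, clockwise around the hole, back along the slit, and then around $\partial\Om$. Now apply (i) and (iii).
\end{proof}

\subsection{Phase locking}

In this subsection and the next, $Q$ is a fixed fan all of whose sectors are full.

\begin{lemma}\label{lem:lock}
Let $S=Q[s,s+\tau]$, let $0<\tau'<\tau$, and put $h_0=f_{s,s+\tau'}$. Suppose that $h_0^q\le\id+2\pi$ for some $q\ge2$, with equality at a point $p_0$. Put $p_1=h_0(p_0)$. Then for every $\gamma>0$ there is a pair $(f,a)$ realizable in $S$ with $a>|S|-\gamma$ and
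\[
f(p_1-\gamma)<f_S(p_0)+\gamma,\qquad f>f_S-\gamma\ \text{ outside }[p_0,p_1+\gamma]+2\pi\Z .
\]
\end{lemma}

\begin{proof}
Put $p_i=h_0^i(p_0)$, so that $p_{i+q}=p_i+2\pi$. Fix a small $\mu>0$ and let
\[
J_i=[p_i+\mu,\ p_{i+1}-\mu].
\]
We take $\mu$ so small that the interior of $h_0(J_i)$ meets $J_{i+1}$ for all $i$.

\medskip\noindent\textbf{Step 1.} \emph{A first hole confines the periodic points to the gaps between the $J_i$.}

Puncture $Q[s,s+\tau']$ using a field $\xi$, and glue on the next sector of width $\sigma$. The resulting map is $h_\sigma=f_{s+\tau',\,s+\tau'+\sigma}\circ h_0\circ x_\sigma$. By the chain rule,
\[
h_\sigma^q=h_0^q+\sigma(u-w)+o(\sigma)
\]
uniformly, where
\[
u=\sum_{i=1}^{q}\big((h_0^{q-i})'\,Z_{s+\tau'}\big)\circ h_0^i,\qquad
w=\sum_{i=0}^{q-1}\big((h_0^{q-i})'\,\xi\big)\circ h_0^i .
\]
The function $u$ is positive and does not depend on $\xi$. Choose $\xi$ very small at the points $p_i$ and very large on the intervals $J_i$. Then $w<u$ at each $p_i$, since the orbit of $p_i$ consists of such points. Also $w\ge(h_0^q)'\xi>u$ on each $J_i$. So for small $\sigma$ we have $h_\sigma^q>\id+2\pi$ at the $p_i$, and $h_\sigma^q<\id+2\pi$ on the $J_i$.

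These conditions are open in the uniform topology. Let $S_1=Q[s+\tau'+\sigma,s+\tau]$ be the rest of the sector. By Lemma \ref{lem:ops}(b), for small $\sigma$ there is an actual full subdisc $C$ of $Q[s,s+\tau'+\sigma]$ such that $h=f_C$ and $g=h^q-2\pi$ satisfy
\begin{gather}
g(p_i)>p_i,\qquad g<\id\ \text{ on }J_i,\qquad h(J_i)\cap J_{i+1}\ne\emptyset,\label{eq:lock}\\
|f_{S_1}\circ h-f_S|<\mu,\qquad |C|+|S_1|>|S|-\mu .\label{eq:close}
\end{gather}
The disc $C$ is now fixed, and $h,g$ are commuting smooth diffeomorphisms.

\medskip\noindent\textbf{Step 2.} \emph{The iterates of $g$ contract all the $J_i$ at comparable rates.}

Let $(\alpha_i,\beta_i)$ be the component of $\{g<\id\}$ that contains $J_i$. By \eqref{eq:lock}, it lies in $(p_i,p_{i+1})$, and $h$ maps it onto $(\alpha_{i+1},\beta_{i+1})$. The intervals $g^n(J_i)$ shrink to $\alpha_i$ as $n\to\infty$.

Divide $J_1,\dots,J_{q-1}$ into finitely many intervals of length at most $\mu$, which we call \emph{cells}. We claim that there is $c>0$ such that
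\begin{equation}\label{eq:dist}
|g^n(I)|\ge c\,|g^n(J_0)|\qquad\text{for all cells $I$ and all }n\ge0 .
\end{equation}
Choose a compact interval $J\subset(\alpha_0,\beta_0)$ containing $J_0$ and all $h^{-i}(J_i)$, $0<i<q$. It is covered by finitely many fundamental domains of $g$, so $\sum_n|g^n(J)|<\infty$. Since $\log g'$ is Lipschitz, the oscillation of $\log(g^n)'$ on $J$ is bounded independently of $n$. Thus for a cell $I\subset J_i$ the ratio $|g^n(h^{-i}I)|/|g^n(J_0)|$ is bounded below. Finally $g^n(I)=h^i(g^n(h^{-i}I))$, and $h^i$ is bi-Lipschitz. This proves \eqref{eq:dist}.

\medskip\noindent\textbf{Step 3.} \emph{A second hole, magnified by a long spiral.}

Puncture $C$ using a new field $\xi$ with
\[
\xi(\alpha_0)>2,\qquad \xi(\alpha_i)<c/2\quad(0<i<q).
\]
For large $n$ take $\sigma=|g^n(J_0)|$, which tends to $0$, and put $y=g^{-n}\circ x_\sigma\circ g^n$. The map $x_\sigma$ moves the right end of $g^n(J_0)$ to the left by more than $\sigma$. By \eqref{eq:dist}, it moves the right end of $g^n(I)$ by less than $|g^n(I)|$ for every cell $I$. Hence
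\[
y(p_1-\mu)<p_0+\mu,\qquad y(\max I)>\min I\ \text{ for every cell }I .
\]
Every $\theta\in[p_1+2\mu,\,p_0+2\pi]$ lies at most $3\mu$ to the right of the right end of some cell. Since $y$ is increasing, $y(\theta)>\theta-4\mu$ on this interval.

Twist the punctured disc $qn$ times in $C$. This realizes in $C$ the map
\[
h^{-qn}\circ(h\circ x_\sigma)\circ h^{qn}=h\circ y,
\]
with area $|C|-O(\sigma)$. Gluing on $S_1$ realizes $f=f_{S_1}\circ h\circ y$ in $S$. By \eqref{eq:close}, the area exceeds $|S|-2\mu$ for large $n$, and $|f-f_S\circ y|<\mu$. Therefore
\[
f(p_1-\mu)<f_S(p_0+\mu)+\mu,\qquad f(\theta)>f_S(\theta-4\mu)-\mu\ \text{ on }[p_1+2\mu,\,p_0+2\pi].
\]
For $\mu$ small enough this gives the lemma.
\end{proof}

\subsection{Adjusting the phase}

Lemma \ref{lem:lock} nearly stops the frame just below $p_1$, but we have no control over where $p_1$ is. A bounded number of further twists moves this point to a prescribed place.

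\begin{lemma}\label{lem:brake}
For every $\eta>0$ there is $\tau_0>0$ with the following property. Let $S$ be a sector of $Q$ of width $\tau<\tau_0$, let $p\in\R$ and let $\gamma>0$. Then $S$ has a subdisc $S'$ with $|S'|>|S|-\gamma$ such that
\[
f_{S'}(p)<p+\eta\tau,\qquad f_{S'}(\theta)>f_S(\theta)-\gamma\ \text{ whenever }\operatorname{dist}(\theta,\,p+2\pi\Z)\ge\eta .
\]
\end{lemma}

\begin{proof}
Let $0<l\le Z_t(\theta)\le L$ for all $t,\theta$, and fix $0<\delta<\min\{\eta/12L,\ l/12L\}$. The constants in the $O$-terms below depend only on $Q$ and $\delta$. Write $S=Q[s,s+\tau]$.

In the angle coordinate of $Z_s$, equation \eqref{eq:flow} gives $f_{s,s+t}=\id+\nu(Z_s)t+O(t^2)$. Let $q$ be the integer nearest to $2\pi/\big(\nu(Z_s)(1-\frac32\delta)\tau\big)$. In this coordinate, for $t\le\tau$,
\[
f_{s,s+t}^q=\id+\frac{2\pi t}{(1-\frac32\delta)\tau}+O(\tau).
\]
So for small $\tau$ this map is everywhere less than $\id+2\pi$ when $t=(1-2\delta)\tau$, and everywhere greater when $t=(1-\delta)\tau$. Hence there is $\tau'$ between these two values such that $h_0=f_{s,s+\tau'}$ satisfies $h_0^q\le\id+2\pi$, with equality along some orbit of $h_0$.

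Return to the original coordinate. Let $p'$ be the first point of this orbit to the right of $p$, and put
\[
\Delta_m=h_0^m(p')-f_S^m(p).
\]
Then $0<\Delta_0\le L\tau$. For $0\le m\le 2L/\delta l$, all the points involved are within $O(\tau)$ of $p$, so for small $\tau$
\[
\Delta_m-\Delta_{m+1}=(\tau-\tau')Z_s(p)+O(\tau^2)\in\big[\tfrac12\delta l\tau,\ 3\delta L\tau\big].
\]
Thus $0<\Delta_m\le3\delta L\tau$ for some $m$ in this range. Put
\[
\bar p=f_S^m(p),\qquad p_1=h_0^m(p'),\qquad p_0=h_0^{-1}(p_1).
\]
Since $p_1-p_0\ge l\tau'>3\delta L\tau$, we have $p_0<\bar p<p_1$.

Apply Lemma \ref{lem:lock} with a number $\gamma'<\min\{\Delta_m,\ \delta L\tau,\ \gamma/3\}$ in place of $\gamma$. Since $f_S(p_0)=f_{s+\tau',s+\tau}(p_1)\le p_1+2\delta L\tau$, the resulting map satisfies
\[
f(\bar p)\le f(p_1-\gamma')<p_1+2\delta L\tau+\gamma'<\bar p+6\delta L\tau .
\]
Now twist $m$ times in $S$, obtaining $\tilde f=f_S^{-m}\circ f\circ f_S^m$. As $m$ is bounded, $f_S^{-m}$ is $2$-Lipschitz for small $\tau$. Hence $\tilde f(p)<p+12\delta L\tau<p+\eta\tau$. Moreover $\tilde f>f_S-2\gamma'$ outside the translates of the interval $f_S^{-m}[p_0,p_1+\gamma']$. This interval contains $p$ and has length $O(\tau)<\eta$. Take for $S'$ a subdisc that approximates the twisted pair closely enough.
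\end{proof}

\subsection{Proof of Proposition \ref{prop:wall}}\label{sec:wall}

By Lemma \ref{lem:fan}, we may replace $\Om$ by a fan $Q$ with full sectors. Moving $y$ slightly, we may assume $\theta_1<y<f_Q(\theta_1)$. Both changes can be made with errors below $\eps/8$. Let $t\in(0,1)$ satisfy $f_{0,t}(\theta_1)=y$. Choose $\eta\in(0,\eps/4)$ with
\[
f_{0,t}(\theta_1+\eps)>y+2\eta .
\]
Divide $Q[t,1]$ into sectors $S_1,\dots,S_n$ of equal width $\tau<\tau_0$, with $\tau_0$ from Lemma \ref{lem:brake}. Then fix a very small $\gamma$.

Put $p_0=y$. Inductively, let $S_j'\subset S_j$ be given by Lemma \ref{lem:brake} with $p=p_{j-1}$, and put $p_j=f_{S_j'}(p_{j-1})$. Since $n\tau<1$, all $p_j$ lie in $[y,y+\eta]$. Gluing realizes the map
\[
f=f_{S_n'}\circ\dots\circ f_{S_1'}\circ f_{0,t}
\]
with area greater than $|Q|-n\gamma$. The approximating subdiscs can be chosen full, because $Q[0,t]$ is left whole. We have $f(\theta_1)=p_n\le y+\eta$.

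For $\theta\in[\theta_1+\eps,\theta_1+2\pi]$ put $z_0=f_{0,t}(\theta)$ and $z_j=f_{S_j'}(z_{j-1})$. This sequence increases, and $z_0>y+2\eta$. If some $z_j$ exceeds $y+2\pi-\eta$, then so does $f(\theta)=z_n$. Otherwise each $z_{j-1}$ is at distance at least $\eta$ from $p_{j-1}+2\pi\Z$. Then $z_j>f_{S_j}(z_{j-1})-\gamma$ for all $j$. The maps $f_{S_j}$ were fixed before $\gamma$, so $f(\theta)>f_Q(\theta)-\eta$ if $\gamma$ is small enough. In both cases
\[
f(\theta)>\min\{f_Q(\theta),\ y+2\pi\}-\eta .
\]
A sufficiently good full approximating subdisc is the required $\Om'$. This completes the proof of the proposition, and of Theorem \ref{thm:dich}. \qed

\section{Back to bicycles on surfaces}\label{sec:surf}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:threshold}}

\begin{lemma}\label{lem:jet}
Suppose that $dK\ne0$ at $z$. For all sufficiently small $\ell$, every disc with $z$ in its interior is full. If the metric is real analytic, this holds for all admissible $\ell$ outside a discrete set.
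\end{lemma}

\begin{proof}
Use an orthonormal frame field whose covariant derivative vanishes at $z$. Let its first vector $v$ at $z$ point along the gradient of $K$. Put $K_0=K(z)$ and $\lambda=|dK(z)|\,\ell^3$. The Taylor expansion of the Jacobi equation along the geodesic from $z$ in direction $\theta$ gives
\[
j_0(\ell)=1-\frac{K_0\ell^2}2-\frac\lambda6\cos\theta+O(\ell^4),\qquad
\frac{j_1(\ell)}\ell=1-\frac{K_0\ell^2}6-\frac\lambda{12}\cos\theta+O(\ell^4).
\]
By Lemma \ref{lem:bike},
\[
\ell\kappa=1-\frac{K_0\ell^2}3-\frac\lambda{12}\cos\theta+O(\ell^4),\qquad
\log(\ell^2F)=\frac{K_0\ell^2}3+\frac\lambda6\cos\theta+O(\ell^4).
\]
These expansions can be differentiated in $\theta$ and in the point. In particular $\ell\,\partial_v\log F=\lambda/3+O(\ell^4)$.

The connection in the direction $v$ is $A=\kappa\sin\theta$. The covariant derivative $\nabla_vF$ is a limit of difference quotients of curvature vectors, so it lies in the holonomy algebra at $z$. It equals $rF$, where
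\[
r=\partial_v\log F+A\,\partial_\theta\log F-\partial_\theta A .
\]
Substituting, we get
\[
\ell r=\frac\lambda4-\Big(1-\frac{K_0\ell^2}3\Big)\cos\theta+\frac\lambda6\cos2\theta+O(\ell^4).
\]
The angle coordinate of $F$ satisfies $\theta=\vt+\frac\lambda6\sin\vt+O(\ell^4)$. Therefore
\[
\ell r=\frac\lambda3-\Big(1-\frac{K_0\ell^2}3\Big)\cos\vt+\frac\lambda{12}\cos2\vt+O(\ell^4).
\]
For small $\ell$ the first and second Fourier coefficients are both nonzero, so $\Sigma=\Z$ by Lemma \ref{lem:freq}. For an analytic metric these two coefficients are analytic functions of $\ell$ on the interval of admissible lengths. They are not identically zero, so their zeros are isolated.
\end{proof}

Theorem \ref{thm:main} follows from this lemma and Theorem \ref{thm:dich}(b).

\begin{proof}[Proof of Corollary \ref{cor:tracks}]
Taking $\varphi=\id$ gives a disc of area $a$ with $\id<f_\Om<\id+2\pi$, which has no closed rear track.

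For small $\ell$, the interior of $D$ contains an embedded geodesic disc of radius $\ell$. Along its boundary the rear wheel can rest at the center while the frame makes one full turn. So the monodromy of a slightly larger disc exceeds $\id+2\pi$ somewhere. Joining that disc to $o$ by a thin corridor and using \eqref{eq:mono}, we find that $f_D>\id+2\pi$ on some closed interval $I$ of length less than $2\pi$. Take $\psi\in\cG$ very close to $\id+2\pi$ such that $\psi-\id-2\pi$ changes sign at least $N$ times in $I$. Put $\varphi=\min\{f_D,\psi\}$. Then $\id\le\varphi\le f_D$ and $\varphi=\psi$ on $I$. Every monodromy close enough to $\varphi$ has at least $N$ fixed points on the circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(a) If $K$ is constant, so is $\kappa$. In an orthonormal frame field the connection then takes values in $\langle1,\cos\theta,\sin\theta\rangle\,\partial_\theta$. So Section \ref{sec:rigid} applies with $d=1$ and $\nu(F)=\sn_K^{-2}\ell$.

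(b) Choose $z$ with $dK(z)\ne0$. Since $K$ is bounded above, all small $\ell$ are admissible on the whole of $M$, and Lemma \ref{lem:jet} applies to them. The cut locus of $z$ has measure zero, so there are smoothly bounded discs around $z$ whose areas tend to the area of $M$. They are all flexible. Taking $\varphi=\id$ gives discs with $\rho<1$ whose areas also tend to the area of $M$.
\end{proof}

\subsection{Two conjectures}

For a general smooth metric we have proved fullness only for short bicycles. Propositions \ref{prop:norm} and \ref{prop:dent}, together with the analytic case, suggest that no length is exceptional.

\begin{conjecture}
On a complete simply connected surface of non-constant curvature there is a full disc for every admissible $\ell$.
\end{conjecture}

The monodromies constructed in Section \ref{sec:flex} are close to staircases at small scales, and our approximation is only uniform. We expect that this is a limitation of the method.

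\begin{conjecture}
Let $D$ be full and let $\varphi$ be a smooth diffeomorphism with $\id<\varphi<f_D$. For every $a\in(0,|D|)$, the map $\varphi$ is a $C^\infty$ limit of monodromies of subdiscs of area $a$.
\end{conjecture}

\begin{thebibliography}{LWZZ}

\bibitem[ABP]{ABP} A.~Abbondandolo, G.~Benedetti, L.~Polterovich, \emph{Lorentz--Finsler metrics on symplectic and contact transformation groups}. arXiv:2210.02387.

\bibitem[BHT]{BHT} G.~Bor, L.~Hern\'andez-Lamoneda, S.~Tabachnikov, \emph{Bicycle tracks with hyperbolic monodromy -- results and conjectures}. arXiv:2412.18676.

\bibitem[BLPT]{BLPT} G.~Bor, M.~Levi, R.~Perline, S.~Tabachnikov, \emph{Tire tracks and integrable curve evolution}. Int. Math. Res. Not. 2020, no.~9, 2698--2768.

\bibitem[CW]{CW} D.~Calegari, A.~Walker, \emph{Ziggurats and rotation numbers}. J. Mod. Dyn. 5 (2011), 711--746.

\bibitem[ET]{ET} Y.~Eliashberg, W.~Thurston, \emph{Confoliations}. University Lecture Series 13, Amer. Math. Soc., 1998.

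\bibitem[F]{F} R.~Foote, \emph{Geometry of the Prytz planimeter}. Rep. Math. Phys. 42 (1998), 249--271.

\bibitem[FLT]{FLT} R.~Foote, M.~Levi, S.~Tabachnikov, \emph{Tractrices, bicycle tire tracks, hatchet planimeters, and a 100-year-old conjecture}. Amer. Math. Monthly 120 (2013), 199--216.

\bibitem[G]{G} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}. Comment. Math. Helv. 76 (2001), 218--262.

\bibitem[HPZ]{HPZ} S.~Howe, M.~Pancia, V.~Zakharevich, \emph{Isoperimetric inequalities for wave fronts and a generalization of Menzin's conjecture for bicycle monodromy on surfaces of constant curvature}. Adv. Geom. 11 (2011), 273--292.

\bibitem[LT]{LT} M.~Levi, S.~Tabachnikov, \emph{On bicycle tire tracks geometry, hatchet planimeter, Menzin's conjecture, and oscillation of unicycle tracks}. Experiment. Math. 18 (2009), 173--186.

\bibitem[LWZZ]{LWZZ} D.~Li, Q.~Wei, M.~Zhang, Z.~Zhou, \emph{Rotation numbers and geometric invariants in bicycle dynamics}. arXiv:2511.06031.

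\bibitem[M]{M} A.~L.~Menzin, \emph{The tractigraph, an improved form of hatchet planimeter}. Engineering News 56 (1906), 131--132.

\bibitem[MM]{MM} J.~J.~Madsen, S.~Markvorsen, \emph{Tractors and tractrices in Riemannian manifolds}. arXiv:1707.09532.

\bibitem[MN]{MN} Z.~Muzsnay, P.~T.~Nagy, \emph{Finsler 2-manifolds whose holonomy group is the diffeomorphism group of the circle}. arXiv:1210.6966.

\end{thebibliography}

\end{document}
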